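\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newenvironment{enmalph}
{\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]}{\end{enumerate}}

\DeclareMathOperator{\Br}{Br}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\brd}[2]{\underbrace{#1\cdots}_{#2}}
\newcommand{\Cx}[2]{C_{#1\to #2}}
\newcommand{\Cxr}[2]{C_{#1\leftarrow #2}}

\begin{document}

\title{Disjoint standard homomorphisms of Artin monoids and crossings of strands}
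\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the classification, due to Berenstein,
Greenstein and Li, of disjoint standard homomorphisms from dihedral Artin monoids
to braid monoids. Existence follows from a telescoping identity for half twists.
All other candidates are excluded by following a single strand, with no use of
representation theory. We then deduce the classification for domains of higher
rank and for codomains of type~$B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Br^+_{n+1}$ be the braid monoid with generators $T_i$, $i\in I=[1,n]$. For
$L\subset I$, let $T_{w_\circ^L}\in\Br^+_{n+1}$ be the lift of the longest element
of the corresponding parabolic subgroup of~$S_{n+1}$. This paper is concerned with
the following question.

\begin{problem}\label{prob:main}
Given a partition $I=I_1\sqcup I_2$ into non-empty subsets, find all braid
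relations between $T_{w_\circ^{I_1}}$ and~$T_{w_\circ^{I_2}}$.
\end{problem}

The problem comes from the work~\cite{BGL} of Berenstein, Greenstein and Li (see
also~\cite{BGL24}). They call a homomorphism of Artin monoids \emph{standard} if it
sends each generator $\wh T_i$ to an element of the form $T_{w_\circ^{I_i}}$. It is
\emph{disjoint} if the $I_i$ are pairwise disjoint, and \emph{fully supported} if
they cover the index set of the codomain. A standard homomorphism from the dihedral
Artin monoid $\Br^+(I_2(N))$ is \emph{optimal} if the images of the two generators
satisfy no braid relation of length less than~$N$. We always take $N<\infty$, since
$\Br^+(I_2(\infty))$ is free.

For an interval $K\subsetneq I$, put
\[
m(K)=\begin{cases}
\frac12(n-|K|)+1,&K=n+1-K,\\
n-|K|+2,&K\ne n+1-K.
\end{cases}
\]
The central classification result of~\cite{BGL} reads as follows.

\begin{theorem}[{\cite[Theorem~5.4]{BGL}}]\label{thm:main}
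Let $n>1$.
\begin{enmalph}
\item Let $K\subsetneq I$ be an interval with $|K|>1$. Let $I'$ and $I''$ consist of
the elements of $I\setminus K$ at even and at odd distance from~$K$, respectively.
Then
\[
\wh T_1\mapsto T_{w_\circ^{I'\cup K}},\qquad \wh T_2\mapsto T_{w_\circ^{I''}}
\]
is an optimal homomorphism $\Br^+(I_2(2m(K)))\to\Br^+_{n+1}$.
\item Let $\Phi:\Br^+(I_2(N))\to\Br^+_{n+1}$ be an optimal disjoint fully supported
standard homomorphism with $I_1,I_2\ne\emptyset$. Then at most one of the connected
components of $I_1$ and of $I_2$ has more than one element. If there is none, then
$N=n+1$ and $\Phi$ sends the generators to $T_1T_3\cdots$ and $T_2T_4\cdots$. If
there is one, say~$K$, then $N=2m(K)$ and $\Phi$ is the homomorphism in~{\rm(a)},
up to exchanging the generators.
\end{enmalph}
\end{theorem}

The only earlier proof known to us occupies \S\S5.3--5.6 of~\cite{BGL}. There,
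existence rests on a long sequence of identities between lifts of transpositions and
depends on a parity. Non-existence is obtained by computing eigenvectors in a
symmetrized Burau representation and showing that certain inner products of them do
not vanish.

Our proof of non-existence uses only the defining relations of the monoid. Applying
such a relation to a word changes neither the number of crossings of two given
strands, nor the order in which a strand meets two strands that never cross each
other. These two invariants are enough, and the following example shows the main
mechanism.

\begin{example}
Let $X=T_1T_2T_1$ and $Y=T_3T_4T_3$ in $\Br^+_5$. In any product of copies of $X$
and~$Y$, the second and the fourth strands do not cross. The third strand meets the
second one first in $XYX\cdots$, and the fourth one first in $YXY\cdots$. Hence $X$
and $Y$ satisfy no braid relation.
\end{example}

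For existence, we replace the product of the two images by a conjugate whose powers
telescope (Lemma~\ref{lem:telescope}). The shorter relation in the symmetric case is
an equality of two reduced words. Together these arguments solve
Problem~\ref{prob:main} (Theorem~\ref{thm:key}) and prove Theorem~\ref{thm:main}.
The remaining parts of the classification in~\cite[\S5]{BGL}, for domains of higher
rank and codomains of type~$B$, are derived in~\S\ref{subs:higher}. No result
of~\cite{BGL} is used.

Several ingredients are borrowed. The case in which all components are single
points is classical \cite[\S5.8]{BrSa} and belongs to the theory of LCM
homomorphisms \cite{Cri,Cas}. The motion of the strands in that case is that of the
odd-even transposition sorting network \cite[\S5.3.4]{Knu}. The way braid relations
act on crossings labeled by pairs of strands is described by Autord and Dehornoy
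\cite[\S1.2]{AD}, and Lemma~\ref{lem:crossings} is a direct consequence.
Lemma~\ref{lem:conj} is the standard argument for the conjugacy of Coxeter elements
\cite[Ch.~V, \S6.1]{Bou}. Lemma~\ref{lem:telescope} is a variant of the familiar
factorization of the full twist into Jucys--Murphy elements. The idea of splitting
off an inner half twist is due to~\cite{BGL}, and so is the formula in
Proposition~\ref{prop:one gap}, in an equivalent form.

\section{Preliminaries}

\subsection{Artin monoids}
We write $[a,b]=\{i\in\ZZ: a\le i\le b\}$. For elements $x,y$ of a monoid, let
\[
B(x,y)=\{N\in\ZZ_{>0}:\brd{xy}N=\brd{yx}N\}.
\]
An alternating product of length $kN$ splits into $k$ alternating products of
length~$N$. Hence $N\in B(x,y)$ implies $N\ZZ_{>0}\subset B(x,y)$.

The Artin monoid $\Br^+(M)$ of a Coxeter matrix $M=(m_{ij})$ has generators $T_i$
and relations $m_{ij}\in B(T_i,T_j)$ for $i\ne j$ with $m_{ij}<\infty$. Thus
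$\Br^+_{n+1}=\Br^+(A_n)$, and $\wh T_1\mapsto x$, $\wh T_2\mapsto y$ is a
homomorphism from $\Br^+(I_2(N))$ exactly when $N\in B(x,y)$. In type $B_n$ we
number the vertices so that $m_{n-1,n}=4$.

\begin{remark}
The connection with the twin homomorphism problem \cite[Theorem~1.3]{BGL} is
independent of the classification. The Coxeter group and the Hecke monoid are the
quotients of $\Br^+(M)$ by $T_i^2=1$ and by $T_i^2=T_i$, respectively. The image of
$T_{w_\circ^L}$ is an involution in the former. It is an idempotent in the latter,
because every $T_i$, $i\in L$, divides $T_{w_\circ^L}$ on the left. So a standard
homomorphism descends to both quotients, and hence so does any composition of
standard homomorphisms.
\end{remark}

\subsection{Half twists}
We recall the classical facts that we use; see \cite{Gar} and \cite[Ch.~9]{Eps}. The
monoid $\Br^+_{n+1}$ embeds into the braid group, where we compute whenever
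convenient. Words in the $T_i$ are read from left to right. The letter $T_i$ crosses
the strands in positions $i$ and $i+1$, and a strand is named after its initial
position. A word is \emph{reduced} if no two strands cross more than once. Reduced
words with the same permutation are equal in~$\Br^+_{n+1}$.

For $1\le a\le b\le n+1$, let $\Delta_{a,b}=T_{w_\circ^{[a,b-1]}}$. This is the half
twist which reverses the positions $a,\dots,b$ and crosses any two of the strands in
these positions once. In particular, $\Delta_{a,a}=1$. Put
\[
\Cx ij=T_iT_{i+1}\cdots T_j,\qquad \Cxr ij=T_j\cdots T_{i+1}T_i,\qquad
\Delta=\Delta_{1,n+1},\qquad \delta=\Cx1n,
\]
with empty products equal to~$1$. Then
\begin{align}
\Delta_{a,b}&=\Cx a{b-1}\Delta_{a,b-1}=\Cxr a{b-1}\Delta_{a+1,b}
=\Delta_{a+1,b}\Cx a{b-1},&&a<b,\label{eq:rec}\\
T_i\Delta_{a,b}&=\Delta_{a,b}T_{a+b-1-i},&&a\le i<b,\label{eq:flip}\\
\delta T_i&=T_{i+1}\delta,&&1\le i<n.\label{eq:shift}
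\end{align}
By~\eqref{eq:flip}, the element $\Delta^2$ is central.

\subsection{Crossings and conjugation}

\begin{lemma}\label{lem:crossings}
Consider two words representing the same element of~$\Br^+_{n+1}$.
\begin{enmalph}
\item Any two strands cross the same number of times in both words.
\item Suppose that strands $p$ and $q$ do not cross. Then any third strand meets $p$
and $q$ in the same order in both words.
\end{enmalph}
\end{lemma}

\begin{proof}
Label each letter by the pair of strands which it crosses. A relation
$T_iT_j=T_jT_i$ exchanges two consecutive disjoint labels. A relation
$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ reverses three consecutive labels, which are the
three pairs in some triple of strands. No other label changes, and (a) follows.
Labels $\{v,p\}$ and $\{v,q\}$ are not disjoint, so only a relation involving the
label $\{p,q\}$ can exchange them. This gives~(b).
\end{proof}

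\begin{lemma}\label{lem:conj}
Let $x_1,\dots,x_k$ be elements of a group such that $x_rx_s=x_sx_r$ for $|r-s|>1$.
A product of these elements, taken once each in any order, is conjugate to
$x_1\cdots x_k$ within the subgroup which they generate.
\end{lemma}

\begin{proof}
After a cyclic permutation, the product begins with~$x_1$. Suppose that it has the
form $x_1\cdots x_rUx_{r+1}V$. The factors of $U$ have indices greater than $r+1$, so
$U$ commutes with $x_1\cdots x_r$. Conjugation by $U$ therefore turns the product
into $x_1\cdots x_{r+1}VU$. Now use induction on~$r$.
\end{proof}

\section{Classification of disjoint standard homomorphisms}

\subsection{Key result}
Fix a partition $I=I_1\sqcup I_2$ into non-empty subsets, numbered so that
$1\in I_1$. The connected components of $I_1$ and $I_2$ alternate along~$I$. Write
them as $K_r=[j_r,j_{r+1}-1]$, $r\in[1,h-1]$, where
\[
1=j_1<j_2<\cdots<j_h=n+1,\qquad h\ge3.
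\]
Put $x_r=\Delta_{j_r,j_{r+1}}$. Then $x_r$ commutes with $x_s$ for $|r-s|>1$, and
\[
X:=T_{w_\circ^{I_1}}=x_1x_3\cdots,\qquad Y:=T_{w_\circ^{I_2}}=x_2x_4\cdots.
\]
The set of positions $G_r=[j_r+1,j_{r+1}-1]$ is called a \emph{gap} if it is
non-empty, that is, if $|K_r|>1$. A gap $G_r$ is \emph{central} if $2r=h$.

\begin{theorem}\label{thm:key}
In the above notation,
\[
B(X,Y)=\begin{cases}
h\ZZ_{>0},&\text{if there is no gap, or a single gap which is central},\\
2h\ZZ_{>0},&\text{if there is a single gap which is not central},\\
\emptyset,&\text{if there are at least two gaps}.
\end{cases}
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:key}]
The partition defines an optimal homomorphism from $\Br^+(I_2(N))$ exactly when
$B(X,Y)\ne\emptyset$ and $N=\min B(X,Y)$. This happens for some $N$ if and only if
there is at most one gap. If there is no gap, then $h=n+1$, $X=T_1T_3\cdots$ and
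$Y=T_2T_4\cdots$. The partitions with a single gap are those of
Theorem~\ref{thm:main}(a), with $K$ the component that has more than one element.
For them $h=n-|K|+2$, and the gap is central if and only if $K=n+1-K$. Hence
$\min B(X,Y)=2m(K)$ in both cases.
\end{proof}

We prove Theorem~\ref{thm:key} in the next three subsections.

\subsection{Trajectories of strands}
Consider the words $XYX\cdots$ and $YXY\cdots$, and call each factor $X$ or $Y$ a
\emph{step}. The half twist $x_r$ exchanges the positions $j_r$ and $j_{r+1}$ and
preserves~$G_r$. So a strand which starts in a gap is in that gap after every step.
We call such a strand \emph{trapped}, and we call the strands $j_1,\dots,j_h$
\emph{moving}. Strands trapped in different gaps never cross.

A moving strand travels to one end, rests there for one step, and travels back. To
state this precisely, let $f:\ZZ\to[1,h]$ be the $2h$-periodic function with
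$f(r)=f(1-r)=r$ for $r\in[1,h]$. Its successive values are
\[
\dots,2,1,1,2,\dots,h-1,h,h,h-1,\dots
\]
Let $Z_s=X$ for odd $s$ and $Z_s=Y$ for even~$s$. For any $r\in[1,h]$, our two words
can be written, in some order, as
\begin{equation}\label{eq:words}
Z_rZ_{r+1}Z_{r+2}\cdots\qquad\text{and}\qquad Z_{r-1}Z_{r-2}Z_{r-3}\cdots.
\end{equation}

\begin{lemma}\label{lem:traj}
After $k$ steps, the strand $j_r$ is in position $j_{f(r+k)}$ in the first word
of~\eqref{eq:words}, and in position $j_{f(r-k)}$ in the second. In either word, its
crossings during the step $Z_s$ are as follows.
\begin{enmalph}
\item If $h\mid s$, there are none.
\item If $s\equiv\pm u\pmod{2h}$ with $u\in[1,h-1]$, it crosses one moving strand and
all strands trapped in~$G_u$, once each, and no other strand.
\end{enmalph}
\end{lemma}

\begin{proof}
In case~(a), $j_{f(s)}=j_{f(s+1)}$ is an end position, which no factor of $Z_s$
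involves. In case~(b), $\{f(s),f(s+1)\}=\{u,u+1\}$, and $x_u$ is a factor of $Z_s$
because $s\equiv u\pmod 2$. In both cases $Z_s$ exchanges the positions $j_{f(s)}$
and $j_{f(s+1)}$ with the stated crossings. The lemma follows by induction on~$k$.
\end{proof}

\subsection{Existence of the relations}\label{subs:forward}
Suppose that there is a single gap $G_a$, of cardinality $g\ge1$. Then $h=n+1-g$,
$j_a=a$ and $j_{a+1}=b:=a+g+1$, and the sequence $x_1,\dots,x_{h-1}$ is
\[
T_1,\dots,T_{a-1},\ \Delta_{a,b},\ T_b,\dots,T_n.
\]
Two applications of~\eqref{eq:rec} give
\begin{equation}\label{eq:split}
x_a=tD,\qquad t=\Cx a{b-1}\Cxr a{b-2},\qquad D=\Delta_{a+1,b-1}.
\end{equation}
By~\eqref{eq:flip}, conjugation by $x_a$ and by $D$ have the same effect on
$T_{a+1},\dots,T_{b-2}$. So $t$ commutes with these generators, and hence with~$D$.
It follows that \emph{$D$ commutes with $t$ and with all the~$x_r$}.

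\begin{proposition}\label{prop:one gap}
If there is a single gap, then $(XY)^h=(YX)^h=\Delta^2D^{h-2}$. In particular,
$2h\in B(X,Y)$.
\end{proposition}

\begin{proof}
The whole computation is contained in the next identity.

\begin{lemma}\label{lem:telescope}
The element $e=\Cxr1g\,\delta$ satisfies $e^h=\Delta^2\Delta_{1,g}^{-2}$.
\end{lemma}

\begin{proof}
Let $0\le k<h$ and $l=g+k$. Write $\delta=\Cx1l\Cx{l+1}n$ and note that $\Cx{l+1}n$
commutes with~$\Delta_{1,l}$. By \eqref{eq:rec} and~\eqref{eq:flip},
\[
e\,\Delta_{1,l}=\Cxr1g\,\Delta_{1,l+1}\,\Cx{l+1}n
=\Delta_{1,l+1}\,\Cx{k+1}l\,\Cx{l+1}n=\Delta_{1,l+1}\,\Cx{k+1}n.
\]
Apply this for $k=0,\dots,h-1$. Since
$\Cx{k+1}n=\Delta_{k+2,n+1}^{-1}\Delta_{k+1,n+1}$ by~\eqref{eq:rec}, we obtain
\[
e^h\Delta_{1,g}=\Delta\,\Cx hn\cdots\Cx2n\Cx1n
=\Delta\,\Delta_{h+1,n+1}^{-1}\,\Delta=\Delta^2\Delta_{1,g}^{-1},
\]
where the last equality follows from~\eqref{eq:flip}.
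\end{proof}

By~\eqref{eq:split}, $x_1\cdots x_{h-1}=cD$, where $c=\Cx1{a-1}\,t\,\Cx bn$ commutes
with~$D$. As $\Cxr a{b-2}$ commutes with $\Cx bn$, the relation \eqref{eq:shift}
gives
\[
c=\delta\,\Cxr a{b-2}=\delta^a\,\Cxr1g\,\delta^{1-a}=\delta^ae\,\delta^{-a},
\qquad D=\delta^a\Delta_{1,g}\,\delta^{-a}.
\]
Thus $c^h=\Delta^2D^{-2}$ by Lemma~\ref{lem:telescope}, and
$(x_1\cdots x_{h-1})^h=\Delta^2D^{h-2}$. This element commutes with all the~$x_r$.
By Lemma~\ref{lem:conj}, it is therefore equal to both $(XY)^h$ and $(YX)^h$.
\end{proof}

\begin{proposition}\label{prop:central}
If there is no gap, or a single gap which is central, then $h\in B(X,Y)$.
\end{proposition}

\begin{proof}
Consider the two alternating words with $h$ steps. If there is a gap $G_a$, replace
each occurrence of $x_a$ by~$t$. As $h=2a$ is even, this divides both products by the
same element~$D^{h/2}$. The word $t$ exchanges the positions $a$ and~$b$, with the
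same crossings for the two moving strands as in~$x_a$. It returns each trapped strand
to its place and does not cross trapped strands with each other. It suffices to show
that the two resulting words are reduced and have the same permutation.

Both words fix the trapped strands and send $j_r$ to $j_{f(r\pm h)}=j_{h+1-r}$. So
their permutations agree, and each moving strand crosses each of the other $h-1$
moving strands at least once. Exactly one of any $h$ consecutive integers is
divisible by~$h$. By Lemma~\ref{lem:traj}, a moving strand therefore has exactly
$h-1$ crossings with moving strands, and so it crosses each of them once.

Finally, if $h=2a$, then the condition $s\equiv\pm a\pmod{2h}$ is equivalent to
$s\equiv a\pmod h$. This holds for exactly one of any $h$ consecutive integers. So
each moving strand crosses each trapped strand once, and both words are reduced.
\end{proof}

\subsection{The converse}\label{subs:converse}

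\begin{proposition}\label{prop:converse}
Let $N\in B(X,Y)$. Then
\begin{enmalph}
\item $h$ divides $N$;
\item there is at most one gap;
\item if there is a gap which is not central, then $2h$ divides~$N$.
\end{enmalph}
\end{proposition}

\begin{proof}
We compare the two words~\eqref{eq:words}, truncated after $N$ steps. By assumption,
they are equal in~$\Br^+_{n+1}$.

(a) The strand $j_1$ ends in the same position in both words, so $f(1+N)=f(1-N)$. Now
$f(s)=f(s')$ means that $s\equiv s'$ or $s+s'\equiv1\pmod{2h}$. The second
possibility is excluded here by parity. Hence $2h\mid 2N$.

(b) Suppose that $G_a$ and $G_r$ are gaps with $a<r$, and choose $p\in G_a$ and
$q\in G_r$. The strands $p$ and $q$ do not cross. Follow the strand $j_r$, using
Lemma~\ref{lem:traj}. In the first word it meets $q$ during the first step, before
meeting~$p$. In the second word it meets $p$ during the step number $r-a<h\le N$,
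before meeting~$q$. This contradicts Lemma~\ref{lem:crossings}(b).

(c) Let $G_a$ be a gap with $2a\ne h$, choose $p\in G_a$, and suppose that
$N=(2d+1)h$. Put $r=a+1$ if $2a<h$, and $r=a$ if $2a>h$. By Lemma~\ref{lem:traj}, the
strand $j_r$ crosses $p$ once in each step $Z_s$ with $s\equiv\pm a\pmod{2h}$, and in
no other step. In either word, the last $2dh$ steps thus contribute $2d$ crossings.

The indices of the first $h$ steps fill $[r,r+h-1]$ in one word and $[r-h,r-1]$ in
the other. These two intervals form a full period, so together they contain exactly
two integers $s\equiv\pm a\pmod{2h}$. If $2a<h$, these are $-a$ and~$a$, and both lie
in $[r-h,r-1]$. If $2a>h$, they are $a$ and $2h-a$, and both lie in $[r,r+h-1]$.
Hence $j_r$ crosses $p$ exactly $2d$ times in one word and $2d+2$ times in the other.
This contradicts Lemma~\ref{lem:crossings}(a). In view of~(a), $N$ is an even
multiple of~$h$.
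\end{proof}

Since $B(X,Y)$ is closed under taking positive multiples, Propositions
\ref{prop:one gap}, \ref{prop:central} and~\ref{prop:converse} prove
Theorem~\ref{thm:key}, and with it Theorem~\ref{thm:main}.

\subsection{Higher rank and type~\texorpdfstring{$B$}{B}}\label{subs:higher}
The results of this subsection correspond to the end of \S5.6 and to \S5.7
of~\cite{BGL}.

\begin{theorem}\label{thm:higher}
Let $\wh M=(\wh m_{ij})$ be an irreducible Coxeter matrix of finite type and of rank
$m\ge3$. Let $[1,n]=I_1\sqcup\cdots\sqcup I_m$ with all the $I_i$ non-empty. Then
$\wh T_i\mapsto T_{w_\circ^{I_i}}$ is a homomorphism $\Br^+(\wh M)\to\Br^+(A_n)$
exactly in the following cases:
\begin{enmalph}
\item $\wh M=A_n$, and either $I_i=\{i\}$ for all $i$, or $I_i=\{n+1-i\}$ for
all~$i$;
\item $\wh M=B_m$ with $2m-1\le n$, $I_i=\{i,n+1-i\}$ for $i<m$, and
$I_m=[m,n+1-m]$.
\end{enmalph}
\end{theorem}

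\begin{proof}
List the connected components of all the $I_i$ from left to right, and replace each
by its index~$i$. This gives a word $\omega$ which contains every letter and has no
two equal adjacent letters. Call an occurrence of a letter \emph{thin} if its
component is a single point. An \emph{$\{i,j\}$-run} is a maximal non-empty block of
consecutive letters from $\{i,j\}$.

The $\{i,j\}$-runs correspond to the connected components of $I_i\cup I_j$. The
submonoid generated by the $T_k$, $k\in I_i\cup I_j$, is the direct product of those
attached to the components. So the relation of length $\wh m_{ij}$ can be checked on
each run separately. On a run with one letter it holds if and only if $\wh m_{ij}$ is
even, and on a longer run Theorem~\ref{thm:key} applies. As $\wh m_{ij}\le5$, the
condition on every $\{i,j\}$-run is the following.
\[
\begin{array}{c|l}
\wh m_{ij}&\text{the run consists of}\\ \hline
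2&\text{one letter}\\
3&\text{two thin letters}\\
4&\text{one letter, or three letters of which the outer two are thin}\\
5&\text{four thin letters}
\end{array}
\]
The partitions in (a) and~(b) satisfy these conditions.

Conversely, suppose that the conditions hold. Then $\omega$ is a walk on the Coxeter
graph of~$\wh M$ which visits every vertex. That graph is a tree, so the walk uses
every edge. Moreover,
\begin{equation}\label{eq:neighbor}
\text{if $\wh m_{ik}=3$, then each occurrence of $i$ in $\omega$ has exactly one
neighbor equal to $k$.}
\end{equation}
A letter has at most two neighbors, which excludes types $D$ and~$E$.
By~\eqref{eq:neighbor}, if $i$ lies on an edge with label~$3$, then $\omega$ has no
block of the form $j,i,j$. This excludes $F_4$, where both ends of the edge with
label~$4$ lie on such edges. It also excludes $H_3$ and~$H_4$, since a run of four
letters contains both $i,j,i$ and $j,i,j$.

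In type $A_m$, \eqref{eq:neighbor} forces $\omega$ to be $1,2,\dots,m$ or its
reverse, with all letters thin. In type $B_m$, the block $m,m-1,m$ is excluded, so
$\omega$ contains $m-1,m,m-1$. By~\eqref{eq:neighbor}, it continues in both
directions with $m-2,\dots,1$ and stops there. All letters other than $m$ are thin,
which gives~(b).
\end{proof}

For codomains of type $B$ we use the following known fact \cite{Cri,Cri2}. The
unfolding
\[
\Br^+(B_n)\to\Br^+(A_{2n-1}),\qquad T_i\mapsto T_iT_{2n-i}\quad(i<n),\qquad
T_n\mapsto T_n,
\]
is an injective homomorphism, and it sends $T_{w_\circ^L}$ to
$T_{w_\circ^{L\cup(2n-L)}}$ for every $L\subset[1,n]$.

\begin{corollary}
Let $\wh M$ be irreducible of finite type and of rank at least two. The disjoint
fully supported standard homomorphisms $\Br^+(\wh M)\to\Br^+(B_n)$ with all the $I_i$
non-empty are the following.
\begin{enmalph}
\item In rank two, $\wh M=I_2(N)$ with $2m\mid N$ for some $m\in[2,n]$, and the
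components $\{1\},\dots,\{m-1\},[m,n]$ belong alternately to the two sets. The
homomorphism is optimal exactly when $N=2m$.
\item In rank $m\ge3$, $\wh M=B_m$ with $m\le n$, $I_i=\{i\}$ for $i<m$, and
$I_m=[m,n]$.
\end{enmalph}
\end{corollary}

\begin{proof}
By the above fact, a partition of $[1,n]$ defines a homomorphism if and only if the
corresponding symmetric partition of $[1,2n-1]$ does. A symmetric partition into two
sets has at most one gap if and only if all its components are single points, except
possibly the middle one $[m,2n-m]$. In that case $h=2m$, and the gap, if there is
one, is central. So (a) follows from Theorem~\ref{thm:key}. Part~(b) follows from
Theorem~\ref{thm:higher}, whose case~(b) is the only symmetric one.
\end{proof}

\end{document}
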